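\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newcommand{\Ga}{\mathbf{G}_{\rm a}}
\newcommand{\Gm}{\mathbf{G}_{\rm m}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A SHORT PROOF OF THE ARITHMETIC PATHOLOGIES OF GABBER'S UNIPOTENT GROUPS}}
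\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosengarten showed that over any global function field, Gabber's wound unipotent groups have inner forms with arbitrarily small Tamagawa number and arbitrarily large Tate-Shafarevich set. He also showed that these groups can violate the Tamagawa number formula and the local-global exact sequence known for commutative groups. We give a short proof of all three results, uniform in the characteristic, by writing the inner forms as kernels of explicit homomorphisms from one fixed group to $\Ga$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic notions}

Three invariants of a smooth connected affine group $G$ over a global function field $k$ appear in this paper. The first is the {\em Tamagawa number} $\tau(G)$, which for unipotent $G$ is the volume of $G(\A)/G(k)$ for the Tamagawa measure \cite[Chap.\,I]{oesterle}. The second is the {\em Tate-Shafarevich set}
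\[
\Sha(G) := \ker\Big(\HH^1(k, G) \longrightarrow \prod_v \HH^1(k_v, G)\Big).
\]
Both are finite for solvable $G$ \cite[Chap.\,IV]{oesterle}. The third is the group $\Ext^1(G, \Gm)$ of classes of extensions of $G$ by $\Gm$.

Such an extension is central, so it has connecting maps $\HH^1(k_v, G) \rightarrow \Br(k_v) = \mathbf{Q}/\mathbf{Z}$. Their sum over $v$ gives the second arrow in a complex of pointed sets
\begin{equation}
\label{complex}
\HH^1(k, G) \longrightarrow \HH^1(\A, G) \longrightarrow \Ext^1(G, \Gm)^*,
\end{equation}
where the star denotes the $\mathbf{Q}/\mathbf{Z}$-dual. By an {\em inner form} of $G$ we mean its twist by a class in $\HH^1(k, G/Z_G)$, with $Z_G$ the center.

\subsection{Known results for commutative and pseudo-reductive groups}

Building on Sansuc's work on reductive groups \cite{sansuc}, Rosengarten established the following.

\begin{theorem}[{\cite[Thms.\,1.1, 1.4, 1.6]{rospred}}]
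\label{positive}
If $G$ is commutative or pseudo-reductive, then $\tau(G) = \#\Ext^1(G, \Gm)/\#\Sha(G)$, the numbers $\tau$ and $\#\Sha$ are the same for all inner forms of $G$, and $(\ref{complex})$ is exact.
\end{theorem}

\subsection{Pathologies with unipotent groups}

In \cite{rospath}, Rosengarten proved that each of these three conclusions fails for some wound non-commutative $2$-dimensional unipotent group. His examples are the groups $U$ that Gabber attached to the elements $a \in k - k^p$, where $p$ is the characteristic; we construct them in \S\ref{groups}. {\em Our aim is to deduce all three failures from one pair of equations.} The first failure is that of the formula for $\tau$.

\begin{theorem}
\label{formulafails}
Let $k = \F_{p^{2n}}(T)$, and let $a \in k - k^p$ be a polynomial of degree less than $p^2$. Then
\[
\tau(U) > \frac{\#\Ext^1(U, \Gm)}{\#\Sha(U)}.
\]
\end{theorem}

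The second, which accounts for most of the work in \cite{rospath}, requires no hypothesis on $k$ or $a$.

\begin{theorem}
\label{innerfails}
Let $k$ be any global function field, and let $a \in k - k^p$. Given $\epsilon, B > 0$, some inner form $U'$ of $U$ satisfies both $\tau(U') < \epsilon$ and $\#\Sha(U') > B$.
\end{theorem}

The third concerns the image of global cohomology in adelic cohomology.

\begin{theorem}
\label{exactfails}
For $k$ and $a$ as in Theorem $\ref{formulafails}$, the complex $(\ref{complex})$ is not exact for $G = U$.
\end{theorem}

These statements contain \cite[Thms.\,1.7, 1.8, 1.12]{rospath} and their precise forms \cite[Thms.\,3.8, 5.1, 3.9]{rospath}; in the first and third, that paper takes $a = T(T-1)$. We do not revisit the separate positive results of \cite[\S 6]{rospath}.

The proofs in \cite{rospath} are the only earlier ones that we know. They treat $U$ as a central extension of a one-dimensional group $V$ by another such group $W$. For Theorem \ref{innerfails}, the connecting map of a twisted extension is computed by Galois descent, in three cases (Prop.\,5.3 and Lemmas 5.5, 5.6 there), and a further d\'evissage in non-abelian cohomology compares $\tau$ with $\Sha$ (Prop.\,4.1). The other two theorems rest on the nonvanishing of $\Ext^1(W, \Gm)$, which is proved for odd $p$ by determining $W(k)$ and $\tau(W)$, and for $p=2$ by compactifying $W$ (Lemmas 3.2, 3.4).

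We avoid all of these steps by treating $U$ as a {\em kernel}. For $b \in k$, the equations
\begin{equation}
\label{equations}
x = x^{p^2} + ay^{p^2}, \qquad s + s^p + at^p = x^{p+1} + bx^p
\end{equation}
define an inner form $U_b$ of $U = U_0$. The first equation alone defines a group $M$, and the second says that a homomorphism $\phi_b: M \rightarrow \Ga$ vanishes. The three theorems then come down to the kernel and cokernel of the map of abelian groups
\[
k/\phi_b(M(k)) \longrightarrow \A/\phi_b(M(\A)).
\]
Its cokernel is nonzero for $b = 0$ in the setting of Theorems \ref{formulafails} and \ref{exactfails}, and its kernel is unbounded as $b$ varies. Besides classical facts, we use Oesterl\'e's formula for Tamagawa numbers in exact sequences. Theorem \ref{positive} is used once, for the commutative group $V$, in the proof of Theorem \ref{formulafails}. In particular, Theorem \ref{exactfails} no longer depends on Tate duality.

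No result of \cite{rospath} is assumed, but we take several ideas from it. The group $M$ and its map to $\Ga$ occur in \cite[\S\S 4--5]{rospath} as a pushout used to compute connecting maps, and for $p=2$ our group law appears in that computation. The choice of the twist by weak approximation is Rosengarten's. Our Lemmas \ref{shaV} and \ref{Vfinite} condense the arguments of his Lemmas 3.1 and 4.2, and our Lemma \ref{ext} is part of his Lemma 3.6, with a different proof. The character in Lemma \ref{residue} comes from Schmid's residue formula for the Artin--Schreier symbol \cite[Chap.\,XIV, \S 5]{localfields}.

The paper is arranged as follows. The groups $U_b$ are constructed in \S\ref{groups}, and \S\ref{relation} relates their invariants to the kernel and cokernel above. Theorems \ref{formulafails} and \ref{exactfails} are proved in \S\ref{pathologies1}, and Theorem \ref{innerfails} in \S\ref{pathologies2}. The last two sections can be read in either order.

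\subsection{Notation and conventions}

The field $k$ has characteristic $p > 0$ and separable closure $k_s$, and $a \in k - k^p$ is fixed. We write $\mathscr{D}G$ for the derived group of $G$. A smooth connected unipotent $k$-group is {\em wound} if every $k$-morphism to it from the affine line is constant.

From \S\ref{relation} on, $k$ is a global function field with adele ring $\A$. The completion $k_v$ has valuation ring $\calO_v$, maximal ideal $\mm_v$ and residue field $\kappa_v$. Since $a \notin k^p$, the differential $da$ is nonzero, both over $k$ and over each $k_v$. For a ring $R$, the symbol $R^2$ means $R \times R$.

\section{Gabber's groups and their inner forms}
\label{groups}

In this section we put a group law on the surfaces (\ref{equations}) and show that they are inner forms of one another. Consider the additive polynomials
\[
f(x, y) := x - x^{p^2} - ay^{p^2}, \qquad g(s, t) := s + s^p + at^p.
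\]
They define smooth surjections $\Ga^2 \rightarrow \Ga$, whose kernels we call $V$ and $W$ respectively. Everything rests on the identity
\begin{equation}
\label{key}
g(xx'^p, xy'^p) = xx'^p + x^px' - x^pf(x', y'),
\end{equation}
both sides of which equal $xx'^p + x^p(x'^{p^2} + ay'^{p^2})$. A special case is
\begin{equation}
\label{trace}
g(\zeta x^{p+1}, \zeta xy^p) = (\zeta + \zeta^p)x^{p+1} \qquad \mbox{for } (x, y) \in V \mbox{ and any scalar } \zeta.
\end{equation}

Let $H$ be affine $4$-space with the multiplication
\[
(x, y, s, t)\cdot(x', y', s', t') := (x + x',\ y + y',\ s + s' + xx'^p,\ t + t' + xy'^p).
\]
This is a group law because $(xx'^p, xy'^p)$ is bi-additive. (The coordinates $x, s$ multiply as in the familiar unipotent group of automorphisms of the Hermitian curve $s + s^p = x^{p+1}$.) Let $M \subset H$ be the kernel of the homomorphism $f(x, y)$. It is a central extension
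\begin{equation}
\label{seqM}
1 \longrightarrow \Ga^2 \longrightarrow M \longrightarrow V \longrightarrow 1,
\end{equation}
and $M = V \times \Ga^2$ as schemes. For $b \in k$, define $\phi_b: M \rightarrow \Ga$ by
\[
\phi_b(x, y, s, t) := g(s, t) - x^{p+1} - bx^p.
\]
This is a homomorphism: by (\ref{key}), when two points of $M$ are multiplied, $g(s,t)$ and $x^{p+1}$ acquire the same cross term $xx'^p + x^px'$. Its restriction to $\Ga^2$ is the smooth surjection $g$. Setting $U_b := \ker(\phi_b)$ and $U := U_0$, we therefore have an exact sequence
\begin{equation}
\label{seqU}
1 \longrightarrow U_b \longrightarrow M \xrightarrow{\ \phi_b\ } \Ga \longrightarrow 1,
\end{equation}
and $U_b$ is a central extension of $V$ by $W$.

\begin{proposition}
\label{groupprop}
The group $U$ is a wound $2$-dimensional unipotent group with $\mathscr{D}U = W \neq 1$. For every $b \in k$, the group $U_b$ is an inner form of $U$.
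\end{proposition}

\begin{proof}
Over $\overline{k}$, the functions $x + a^{1/p^2}y$ and $s + a^{1/p}t$ identify $V$ and $W$ with $\Ga$. So $U$ is smooth, connected and unipotent of dimension $2$. If two polynomials $x, y$ over $k$ of maximum degree $d \geq 1$ satisfied $f(x, y) = 0$, the terms of degree $p^2d$ would show that $a \in k^p$. Thus $V$ is wound, and the same argument applies to $W$. A map from the affine line to $U$ is then constant modulo $W$, so a translate of it lands in $W$ and is constant. Hence $U$ is wound.

The commutator of two points has $s$-coordinate $xx'^p - x'x^p$, and $x$ takes every value in $\overline{k}$ on $U(\overline{k})$. So $\mathscr{D}U$ is a nontrivial smooth connected subgroup of the curve $W$, and therefore equals $W$.

Now choose $z \in k_s$ with $f(z, 0) = b$, and put $h := (z, 0, 0, 0) \in H(k_s)$. For a point $m = (x, y, s, t)$ of $M$, we have
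\[
hmh^{-1} = (x,\ y,\ s + zx^p - xz^p,\ t + zy^p).
\]
By (\ref{key}), $g(zx^p, zy^p) - g(xz^p, 0) = bx^p$. Hence $\phi_b(hmh^{-1}) = \phi_0(m)$, and conjugation by $h$ is a $k_s$-isomorphism from $U$ to $U_b$. Its Galois cocycle is conjugation by $h^{-1}\cdot{}^{\sigma}h$, which lies in $M(k_s)$ because ${}^{\sigma}b = b$. Since $M$ acts on $U$ through $M/\Ga^2 = U/W$, this cocycle comes from $U/Z_U$.
\end{proof}

\begin{remark}
To see that $U$ is Gabber's group (\cite[Ex.\,2.10]{conrad}, \cite[\S 2]{rospath}), put $\beta := (x^{p+1}, xy^p)$ and use (\ref{trace}). For odd $p$, the coordinate $w := 2(s, t) - \beta$ identifies $U$ with $W \times V$, with group law given by the cocycle $(xx'^p - x^px',\, xy'^p - x'y^p)$. This is Gabber's definition. For $p = 2$ and $\zeta^2 + \zeta = 1$, the coordinate $w := (s, t) + \zeta\beta$ similarly yields his cocycle $(\zeta^2xx'^2 + \zeta x^2x',\, \zeta^2xy'^2 + \zeta x'y^2)$ over $\F_4(a)$. Conjugating $\zeta$ replaces $w$ by $w + \beta$, which is his descent datum to $\F_2(a)$.
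\end{remark}

\section{Relation between Tate-Shafarevich sets and Tamagawa numbers}
\label{relation}

We now translate the arithmetic of $U_b$ into statements about subgroups of $k$ and $\A$. For a $k$-algebra $R$, define additive subgroups $I(R) \subset I_b(R)$ of $R$ by
\begin{equation}
\label{Ib}
I(R) := g(R^2), \qquad I_b(R) := \phi_b(M(R)) = \bigcup_{(x, y) \in V(R)} \left(x^{p+1} + bx^p + I(R)\right).
\end{equation}
The kernel and cokernel of $k/I_b(k) \rightarrow \A/I_b(\A)$ are
\[
N_b := \frac{k \cap I_b(\A)}{I_b(k)}, \qquad C_b := \frac{\A}{k + I_b(\A)}.
\]
The next two lemmas bound the image of $g$ from below and from above.

\begin{lemma}
\label{hensel}
The index $e := [\A : k + I(\A)]$ is finite. An adele lies in $I_b(\A)$ as soon as each of its components lies in $I_b(k_v)$, and likewise for the image of $f$.
\end{lemma}

\begin{proof}
By Hensel's Lemma, $f(\mm_v, 0) = g(\mm_v, 0) = \mm_v$ for all $v$. If $a \in \calO_v^{\times}$, then $f(0, \cdot)$ and $g(0, \cdot)$ are surjective on the finite field $\kappa_v$, so $f(\calO_v^2) = g(\calO_v^2) = \calO_v$. It follows that $I(\A)$ is open in $\A$, and $e$ is finite because $\A/k$ is compact. It also follows that almost all components of an adele have integral preimages under $f$ and under $g = \phi_b(0, 0, \cdot, \cdot)$. This gives the second assertion.
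\end{proof}

Fix a nonzero $\lambda \in \F_{p^2}$ of trace zero, so that $\lambda^p = -\lambda$.

\begin{lemma}
\label{residue}
If $\F_{p^2} \subset k_v$, then
\[
\chi_v(c) := \Tr_{\kappa_v/\F_p}\Res_v\left(\lambda c\, \frac{da}{a}\right)
\]
is a nonzero continuous homomorphism $k_v \rightarrow \F_p$ that vanishes on $I(k_v)$.
\end{lemma}

\begin{proof}
Continuity is clear, and $\chi_v \neq 0$ because $da \neq 0$. For $u := \lambda s$, we have
\[
\lambda g(s, t)\,\frac{da}{a} = (u - u^p)\frac{da}{a} + d(\lambda at^p).
\]
The last term has residue zero. The Cartier operator $\mathscr{C}$ has the standard properties $\mathscr{C}(u^p\,da/a) = u\,da/a$ and $\Res_v(\omega) = \Res_v(\mathscr{C}\omega)^p$. So the first term has residue $\rho - \rho^p$, where $\rho := \Res_v(u\,da/a)$, and this has trace zero.
\end{proof}

We recall Oesterl\'e's formula \cite[Chap.\,III, \S 5.3]{oesterle} in the case that we need. If $1 \rightarrow G' \rightarrow G \xrightarrow{\pi} G'' \rightarrow 1$ is an exact sequence of smooth connected unipotent $k$-groups with $G''$ commutative, then
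\begin{equation}
\label{oesterleformula}
\tau(G)\cdot\left[G''(\A) : G''(k) + \pi(G(\A))\right] = \tau(G')\,\tau(G'')\cdot\#\ker\left(\Sha(G') \rightarrow \Sha(G)\right).
\end{equation}
We also recall that $\tau(\Ga) = \tau(\Ga^2) = 1$, by the normalization of the Tamagawa measure.

\begin{proposition}
\label{main}
For every $b \in k$, we have $\#N_b \leq \#\Sha(U_b)$, $\#C_b \leq e$, and
\[
\tau(U_b)\cdot\#N_b = \tau(V)\cdot\#C_b.
\]
\end{proposition}

\begin{proof}
For $K = k$ or $k_v$, the connecting map of (\ref{seqU}), which sends $c \in K$ to the torsor $\phi_b^{-1}(c)$, induces a bijection
\begin{equation}
\label{torsors}
K/I_b(K) \xrightarrow{\ \sim\ } \ker\left(\HH^1(K, U_b) \rightarrow \HH^1(K, M)\right)
\end{equation}
\cite[Chap.\,I, \S 5.4, Cor.\,1]{serre}. By Lemma \ref{hensel}, it identifies $N_b$ with $\ker(\Sha(U_b) \rightarrow \Sha(M))$. This proves the first inequality, and the second holds because $I(\A) \subset I_b(\A)$.

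Formula (\ref{oesterleformula}) for the sequence (\ref{seqU}) now reads $\tau(M)\cdot\#C_b = \tau(U_b)\cdot\#N_b$. For the sequence (\ref{seqM}) it reads $\tau(M) = \tau(V)$, since $M(\A) \rightarrow V(\A)$ is surjective and $\HH^1(k, \Ga^2) = 0$.
\end{proof}

\section{Pathologies: Tamagawa numbers and exact sequences}
\label{pathologies1}

This section proves Theorems \ref{formulafails} and \ref{exactfails}. Accordingly, $k = \F_{p^{2n}}(T)$, and $a$ is a polynomial of degree less than $p^2$. The following lemma is the cause of both failures.

\begin{lemma}
\label{Cnonzero}
$C_0 \neq 0$.
\end{lemma}

\begin{proof}
Applying (\ref{trace}) with $\zeta \in \F_{p^2}$ of trace $1$ shows that $I_0(\A) = I(\A)$. For $c \in \A$, the differential $c_v\,da/a$ is regular at almost all $v$, so $c \mapsto \sum_v \chi_v(c_v)$ is a well-defined homomorphism $\A \rightarrow \F_p$. It is nonzero and kills $I(\A)$ by Lemma \ref{residue}, and it kills $k$ by the residue theorem.
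\end{proof}

We also need two facts about the quotient $V$.

\begin{lemma}
\label{shaV}
The group $\Sha(V)$ is trivial.
\end{lemma}

\begin{proof}
Since $\HH^1(K, V) = K/f(K^2)$ for every field $K \supset k$, Lemma \ref{hensel} gives $\Sha(V) = (k \cap f(\A^2))/f(k^2)$. By partial fractions, $\A = k \oplus P$ with $P := \mm_{\infty} \times \prod_{v \neq \infty}\calO_v$. The hypothesis on $a$ gives $f(P \times P) \subset P$. So $f$ respects this direct sum, and $k \cap f(\A^2) = f(k^2)$.
\end{proof}

\begin{lemma}
\label{ext}
The pullback map $\Ext^1(V, \Gm) \rightarrow \Ext^1(U, \Gm)$ is surjective.
\end{lemma}

\begin{proof}
A central extension $E$ of $U$ by $\Gm$ is smooth, connected and nilpotent. Over $\overline{k}$, it is therefore the direct product of $\Gm$ and its unipotent radical \cite[Thm.\,10.6]{borel}. It follows that the $k$-homomorphism $\mathscr{D}E \rightarrow \mathscr{D}U = W$ is an isomorphism. Thus $E/\mathscr{D}E$ is an extension of $U/W = V$ by $\Gm$, and $E$ is its pullback.
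\end{proof}

\begin{proof}[Proof of Theorem $\ref{formulafails}$]
Theorem \ref{positive} for the commutative group $V$, together with Lemmas \ref{shaV} and \ref{ext}, gives $\tau(V) = \#\Ext^1(V, \Gm) \geq \#\Ext^1(U, \Gm)$. By Proposition \ref{main} and Lemma \ref{Cnonzero},
\[
\tau(U)\cdot\#\Sha(U) \geq \tau(V)\cdot\#C_0 > \#\Ext^1(U, \Gm). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{exactfails}$]
By Lemma \ref{Cnonzero}, there is an adele $c \notin k + I_0(\A)$. Let $\alpha \in \HH^1(\A, U)$ be the class of the torsor $\phi_0^{-1}(c)$. Each $\alpha_v$ becomes trivial in $\HH^1(k_v, M)$, hence in $\HH^1(k_v, V)$. So $\alpha$ maps to $0$ in $\Ext^1(U, \Gm)^*$, by Lemma \ref{ext} and the functoriality of connecting maps.

Suppose that $\alpha$ comes from some $\xi \in \HH^1(k, U)$. The image of $\xi$ in $\HH^1(k, V)$ then lies in $\Sha(V) = 0$. Since $\HH^1(k, \Ga^2) = 0$, the sequence (\ref{seqM}) shows that $\xi$ is already trivial in $\HH^1(k, M)$. By (\ref{torsors}), $\xi$ is the class of $\phi_0^{-1}(c')$ for some $c' \in k$, and $c_v - c' \in I_0(k_v)$ for every $v$. Lemma \ref{hensel} then gives $c \in k + I_0(\A)$, a contradiction.
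\end{proof}

\section{Pathologies: inner twisting}
\label{pathologies2}

We return to an arbitrary global function field $k$ and an arbitrary $a \in k - k^p$, and prove Theorem \ref{innerfails}. The idea is to make $I_b(\A)/I(\A)$ large, while the following lemma keeps $I_b(k)/I(k)$ bounded.

\begin{lemma}
\label{Vfinite}
$V$ has only finitely many $k$-points.
\end{lemma}

\begin{proof}
A point $(x, y) \in V(k)$ is determined by $x$. Differentiating $x - x^{p^2} = ay^{p^2}$ gives $dx = (x - x^{p^2})\,da/a$. If $x$ has a pole of order $m \geq 1$ at $v$, then
\[
-m - 1 \leq \ord_v(dx) = -p^2m + \ord_v(da/a),
\]
so $m \leq \ord_v(da/a)$. Thus $x$ lies in the Riemann--Roch space of the divisor of zeros of $da/a$, which is finite.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{innerfails}$]
By Propositions \ref{groupprop} and \ref{main}, each $U_b$ is an inner form of $U$ with
\[
\#\Sha(U_b) \geq \#N_b, \qquad \tau(U_b) \leq \frac{e\cdot\tau(V)}{\#N_b}.
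\]
Neither $e$ nor $V$ depends on $b$, so it is enough to show that $\#N_b$ is unbounded.

Infinitely many places $v$ satisfy $\F_{p^2} \subset k_v$, for example those above the places of even degree of the rational function field $\F_p(a)$. Let $S$ be any finite set of such places. For $v \in S$, choose $y_v \in k_v^{\times}$ with $ay_v^{p^2} \in \mm_v$. Hensel's Lemma gives a point $(x_v, y_v) \in V(k_v)$, and necessarily $x_v \neq 0$. By Lemma \ref{residue}, the condition
\begin{equation}
\label{condition}
\chi_v(x_v^{p+1} + bx_v^p) \neq 0
\end{equation}
defines a nonempty open set of $b \in k_v$. By weak approximation, some $b \in k$ satisfies (\ref{condition}) for all $v \in S$.

The homomorphism $\chi_S := (\chi_v)_{v \in S}: \A \rightarrow \F_p^S$ kills $I(\A)$. It maps $I_b(\A)$ onto $\F_p^S$, by (\ref{condition}) applied to adeles supported at a single place. Put $L := k \cap I_b(\A)$. The subgroup $L + I(\A) = (k + I(\A)) \cap I_b(\A)$ has index at most $e$ in $I_b(\A)$, so
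\[
\#\chi_S(L) \geq p^{\#S}/e.
\]
On the other hand, (\ref{Ib}) shows that $\#\chi_S(I_b(k)) \leq \#V(k)$. Therefore
\[
\#N_b = [L : I_b(k)] \geq \frac{p^{\#S}}{e\cdot\#V(k)}.
\]
By Lemma \ref{Vfinite}, the right side tends to infinity with $\#S$.
\end{proof}

\end{document}
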